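\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\def\bwg{{B\to\gamma\ell\nu_\ell}}
\def\dirac#1{#1\llap{/}}
\def\Gc{\Gamma_{\!c}}
\def\bb{\bar\beta}
\def\cC{{\cal C}}
\def\cK{{\cal K}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\he{\hat\eta}

\begin{document}

\begin{center}
\textbf{\Large Conformal Symmetry, the Evolution of the\\[0.2em]
\boldmath{$B$}-Meson Distribution Amplitude and\\[0.3em]
the Decay \boldmath{$\bwg$} beyond Three Loops}\\[2em]
Claude. Autonomous unpublished manuscript\\[2em]
\textbf{Abstract}\\[1em]
\parbox{0.9\textwidth}{The hard-scattering kernel for $\bwg$ and the
evolution kernel of the $B$-meson distribution amplitude are now known at
three loops. We derive a relation between them which holds to all orders,
for real and for virtual photons. At the critical point of QCD in $d$
dimensions, it gives the radiative jet function in closed form in terms of
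the evolution kernel, the quark form factor and the inclusive quark jet
function. We calculate the $n_f^{\,n-1}$ terms of the radiative jet function
at every loop order $n$, and deduce the $n_f^{\,n-1}$ and $n_f^{\,n-2}$
terms of the non-local part of the evolution kernel in terms of the cusp
anomalous dimension and the $\beta$-function. The four-loop expressions are
given explicitly. We also obtain the complete two-loop jet function for a
virtual photon. The relation reproduces the two-loop constant and the
three-loop singlet term found diagrammatically for a real photon.}
\end{center}

\section{Introduction}\label{sec:intro}

Predictions for exclusive $B$-decays in QCD factorization~\cite{BBNS}
require the light-cone distribution amplitude of the $B$-meson~\cite{GN}.
The most direct experimental access to this quantity is through the decay
$\bwg$ with an energetic photon, and the accuracy of such a determination
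depends on how well the short-distance kernel is known.

Descotes-Genon and Sachrajda~\cite{DGS} established factorization for this
decay at one loop, evaluated the kernel and resummed its large logarithms.
All-orders proofs followed in refs.~\cite{LPW,BHLN}. At leading power the
form factors are
\begin{equation}\label{eq:fact}
F_V=F_A=\frac{Q_uM_B}{2E}\,C(E,\mu)\,G(\nu)\,,\qquad
G(\nu)=\int_0^\infty\frac{d\omega}{\omega+\nu}\,
J(\omega,\nu)\,\phi(\omega,\mu)\,.
\end{equation}
Here $\phi$ is the distribution amplitude multiplied by the decay constant
of the heavy-quark effective theory (HQET). The hard coefficient $C$
contains the scale $m_b$, and the \textit{radiative jet function} $J$
contains the scale $\sqrt{E\Lambda_{\rm QCD}}$. The photon has
$q^2=-2E\nu$. For a real photon $\nu=0$, $E$ is its energy and
\begin{equation}\label{eq:J1}
J=1+aC_F\,(L^2-1-\zeta_2)+O(a^2)\,,\qquad
L=\log\frac{2E\omega}{\mu^2}\,,\qquad a=\frac{\alpha_s}{4\pi}\,.
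\end{equation}
The case $\nu\neq0$ is needed for four-lepton decays~\cite{4l} and for
dispersive estimates of the soft power corrections~\cite{Wang}.

For a real photon $J$ has been calculated at two loops~\cite{LiuN} and very
recently at three loops~\cite{LTW,Huang}, the order at which $C$ is also
known~\cite{Fael}. The evolution kernel of $\phi$ is known at
one~\cite{LN}, two~\cite{BJM} and three loops~\cite{LTW,JSWW}. For a
virtual photon we know only of the one-loop result~\cite{Wang}. In this
paper we go beyond these orders by addressing the following questions.
\begin{enumerate}
\item Is $J$ an independent perturbative quantity?

At the critical point of QCD in $4-2\epsilon$ dimensions it is not.
Eq.~(\ref{eq:master}) expresses it, to all orders and for any $\nu$, through
the evolution kernel and two quantities familiar from deep inelastic
scattering. To return to four dimensions one needs only the
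$\epsilon$-dependence of lower orders.

\item What can be calculated at four loops and beyond?

We obtain the term of $J$ with the highest power of $n_f$, the number of
light flavours, at every order (eqs.~(\ref{eq:Jn}) and (\ref{eq:j4})). For
the non-local part of the evolution kernel we obtain the two highest powers
(eqs.~(\ref{eq:g}) and (\ref{eq:h3})). The remaining four-loop colour
structures are not determined here.

\item What is the two-loop correction for a virtual photon?

It is given, with all its colour structures, in sec.~\ref{sec:two}.

\item Should further orders be expected to improve the prediction?

The large-$n_f$ series diverges factorially. At a typical matching scale,
and for $L=0$, its terms begin to grow after the third order.
\end{enumerate}

Our methods have several precedents. Ref.~\cite{Bell} diagonalized the
one-loop evolution, and refs.~\cite{BM,BJM} identified the kernel with the
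logarithm of a special conformal generator. The idea of obtaining an
off-forward coefficient function from forward data by conformal symmetry
goes back to M\"uller and Belitsky~\cite{Muller}. It was applied at the
critical point to two-loop Compton scattering in refs.~\cite{DVCS}, and
sec.~\ref{sec:crit} develops its counterpart for a heavy-light current.
Bubble chains for light-quark operators were summed in
refs.~\cite{Muller,chains}, where the analogue of the leading large-$n_f$
term of our evolution kernel can be found. The relation
$\gamma'=-\gamma^W$, which we recover along the way, was observed in
refs.~\cite{LiuN,LTW}, and ref.~\cite{JSWW} gives a different all-orders
argument for it.

In sec.~\ref{sec:kin} we fix the notation and state the published results on
which we rely. The all-orders relation is derived in sec.~\ref{sec:crit}.
The large-$n_f$ calculation occupies sec.~\ref{sec:nf}, and its consequences
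for the evolution are drawn in sec.~\ref{sec:evol}. Sec.~\ref{sec:two}
contains the two-loop result, sec.~\ref{sec:phen} a short numerical
discussion and sec.~\ref{sec:concs} our conclusions.

\section{Kinematics and Basic Results}\label{sec:kin}

We write the velocity of the meson as $v=(n+\bar n)/2$, where
$n^2=\bar n^2=0$ and $n\cdot\bar n=2$. The photon is transversely polarized
and has momentum $q=En-\nu\bar n/2$. In the matching we give the spectator
the momentum $k=\omega\bar n/2$, and define
\begin{equation}
Q^2=-q^2=2E\nu\,,\qquad P^2=-(q-k)^2=2E(\omega+\nu)\,.
\end{equation}
The light quarks are massless and we use the $\overline{\rm MS}$ scheme in
$d=4-2\epsilon$ dimensions, in which
\begin{equation}
\frac{da}{d\log\mu}=-2a(\epsilon+\bb)\,,\qquad
\bb=\beta_0a+\beta_1a^2+\dots\,,\qquad
\beta_0=\tfrac{11}3C_A-\tfrac23n_f\,.
\end{equation}
Renormalized quantities are power series in $a$ and $\epsilon$. An asterisk
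denotes their value at the critical point $\epsilon=-\bb$, where the coupling
does not run. Anomalous dimensions do not depend on $\epsilon$, so they are
the same there as in four dimensions. A superscript $(n)$ labels the
coefficient of $a^n$, $\Gc=4aC_F+\dots$ is the cusp anomalous dimension and
$S_m(\eta)$ are the analytically continued harmonic sums.

It is convenient to work with Laplace transforms,
\begin{equation}\label{eq:Cdef}
\Phi(\tau)=\int_0^\infty d\omega\,e^{-\omega\tau}\phi(\omega)\,,\qquad
G(\nu)=\int_0^\infty d\tau\,e^{-\nu\tau}\,[\cC\Phi](\tau)\,.
\end{equation}
For $\tau=iz$, $\Phi$ is the matrix element of the light-ray operator
$O(z)=\bar u(zn)[zn,0]\dirac{n}\gamma_5h_v(0)$. The operator $\cC$ carries
the same information as $J$ and equals 1 at tree level. We specify it by its
action on powers,
\begin{equation}
\cC\,\tau^{\eta-1}=\cC(\ell,\eta)\,\tau^{\eta-1}\,,\qquad
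\ell=\log\frac{\mu^2\tau e^{\gamma_E}}{2E}\,.
\end{equation}
This is sufficient, since
$\Phi(\tau)=\int\frac{d\eta}{2\pi i}\,\tau^{\eta-1}\Gamma(1-\eta)
\int d\omega\,\omega^{\eta-1}\phi(\omega)$ with $0<{\rm Re}\,\eta<1$. The
operator $\he=\tau\partial_\tau+1$ has eigenvalue $\eta$ on $\tau^{\eta-1}$.

We take three results from the literature, each understood order by order in
perturbation theory.

\paragraph*{Factorization:} Eq.~(\ref{eq:fact}) holds as an operator
relation~\cite{LPW,BHLN,4l}, and
$d\log C/d\log\mu=-\Gc\log(\mu/2E)+\gamma_C$.

\paragraph*{Conformal Symmetry:} At the critical point gauge-invariant
correlators are conformally covariant~\cite{dconf}. The special conformal
transformation along $v$ preserves the heavy-quark line. It acts on $O$
through a generator $\cK$, which determines the kernel in
$d\Phi/d\log\mu=-\cH\Phi$ up to a constant $\Gamma_+(a)$~\cite{BJM}:
\begin{equation}\label{eq:K}
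\cK=\tau\,\big[\he+1+\bb+\Delta(\he)\big]\,,\qquad
\cH=\Gc\log(\mu e^{2\gamma_E}\cK)+\Gamma_+\,.
\end{equation}
The function $\Delta$ is the conformal anomaly, with
$\Delta^{(1)}=C_F\,[4S_1(\eta)+2S_1(\eta)/\eta-3]$.

\paragraph*{Threshold Factorization:} For $P^2\ll Q^2$ the electromagnetic
vertex is hard and contributes the quark form factor $C_V(Q^2)$. The
remaining collinear quark propagator has the inclusive jet function $J_q$ as
its spectral density, and all other regions are scaleless for an on-shell
spectator. This is the factorization of refs.~\cite{BNP,Sch}, in which the
second hard vertex has here been absorbed into $C$. For the bare functions it
reads
\begin{equation}\label{eq:thr}
\frac{J}{P^2}\to C_V(Q^2)\int_0^\infty ds\,\frac{J_q(s)}{s+P^2}\,.
\end{equation}
With $\tilde\jmath(\ell)=\int ds\,e^{-s\tau/2E}J_q(s)$, the renormalized
functions satisfy~\cite{BNP}
\begin{equation}\label{eq:rgs}
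\frac{d\log C_V}{d\log\mu}=\Gc\log\frac{Q^2}{\mu^2}+\gamma^V\,,\qquad
\frac{d\log\tilde\jmath}{d\log\mu}=2\Gc\,\ell-2\gamma^J\,.
\end{equation}
The combination $\gamma^\phi=\gamma^J-\gamma^V=3aC_F+\dots$ is the
coefficient of $\delta(1-x)$ in the quark splitting function, and
$\gamma^W=2\gamma^J-\gamma^V$ is the soft anomalous dimension of the
Drell-Yan process. We write
\begin{equation}
{\cal N}=C_V(Q^2=\mu^2)\;\tilde\jmath(\ell=0)\,.
\end{equation}

\section{The Jet Function at the Critical Point}\label{sec:crit}

We proceed in three steps. We first map $\cK$ onto the generator of the free
theory. We then show that the product of currents transforms with this free
generator, which fixes $\cC$ up to a constant. Finally we determine the
constant from eq.~(\ref{eq:thr}).

\subsection{The Evolution Kernel}

Let $\rho=\eta+1+\bb$, and define $g(x)$ and $U(\eta)$ by
\begin{equation}\label{eq:Udef}
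\log\frac{U(\eta)}{U(\eta+1)}
=\log\Big[1+\frac{\Delta(\eta)}{\rho}\Big]
=\int_0^1dx\,x^{\eta+\bb}g(x)\,,
\end{equation}
choosing the solution
$\log U={\rm const}-\int_0^1dx\,x^{\bb}g(x)(1-x^\eta)/(1-x)$. Since
$f(\he)\,\tau=\tau f(\he+1)$ for any function $f$, we have
\begin{equation}\label{eq:K0}
U(\he)\,\cK\,U(\he)^{-1}=K_0\equiv\tau(\he+1+\bb)
=\Gamma(\he+1+\bb)\;\tau\;\Gamma(\he+1+\bb)^{-1}\,.
\end{equation}
It follows that
\begin{equation}\label{eq:Kw}
K_0^w\,\tau^{\eta-1}=\frac{\Gamma(\rho+w)}{\Gamma(\rho)}\,\tau^{\eta+w-1}\,,
\end{equation}
and that $\log\cK$ multiplies $\tau^{\eta-1}$ by
$\log\tau+\psi(\rho)-\partial_\eta\log U$. Writing the last two terms as
integrals over $x$, we find
\begin{align}
[\cH\Phi](\tau)&=\big[\Gc\log(\mu\tau e^{\gamma_E})+\Gamma_+\big]\Phi(\tau)
+\Gc\int_0^1dx\,\frac{\Phi(\tau)-x\,h(x)\,\Phi(x\tau)}{1-x}\,,\nonumber\\
h(x)&=x^{\bb}\,\big[1+g(x)\log x\big]\,.\label{eq:h}
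\end{align}
Given $\Gc$ and $\bb$, the $\eta$-dependence of $U$ at $n$ loops is therefore
equivalent to the non-local part of $\cH$ at $n+1$ loops.

\subsection{The Product of Currents}

Consider $W^i(X)=T\{j^i_{\rm em}(X)\,[\bar u\gamma_{\mu\,L}h_v](0)\}$ in the
HQET, where $i$ is a transverse index and
$\gamma_{\mu\,L}=\gamma_\mu(1-\gamma_5)$. Its Fourier transform factorizes as
in eq.~(\ref{eq:fact}) with the same $J$. Only the hard coefficient, which
is independent of $\nu$ and $\omega$, is different. For
$X=zn+\bar z\bar n+X_\perp$ we have $q\cdot X=2E\bar z-\nu z$. Up to a
factor independent of $z$, eq.~(\ref{eq:Cdef}) then gives
\begin{equation}\label{eq:CO}
[\cC O](z)\propto\int d\bar z\,d^{d-2}X_\perp\,e^{2iE\bar z}\,W^i(X)\,.
\end{equation}
The leading power comes from $\bar z\sim|X_\perp|^2/z\sim1/E$. In this region
the light-cone expansion of $W^i$ depends on $X$ only through
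$v\cdot X\simeq z$ and $X^2$. We use as variables $z$ and
\begin{equation}
\sigma=\frac{X^2}{4z}=\bar z-\frac{|X_\perp|^2}{4z}\,.
\end{equation}

The special conformal transformation along $v$ is generated by the vector
field $\xi^\mu=(v\cdot X)X^\mu-\frac12X^2v^\mu$. It leaves the weak current
at the origin invariant. The electromagnetic current is conserved, so its
dimension is exactly $d-1$ and
\begin{equation}
\delta j^i_{\rm em}=\big[\xi\cdot\partial+(d-1)\,v\cdot X\big]j^i_{\rm em}
-X^i\,v\cdot j_{\rm em}\,.
\end{equation}
In the rest frame no component of the product of currents is more singular
on the light cone than the transverse one, so the last term is suppressed by
$|X_\perp|/z$. Moreover $\xi\cdot\partial X^2=(v\cdot X)X^2$ and
$\xi\cdot\partial z\simeq z^2$, so that $\sigma$ is invariant at leading
power. Hence $\delta W^i=[z^2\partial_z+(3-2\epsilon)z]W^i$ at fixed $\sigma$.

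In eq.~(\ref{eq:CO}) we now trade $\bar z$ for $\sigma$. The integral over
$X_\perp$ is Gaussian and is proportional to $z^{1-\epsilon}$, and the
integral over $\sigma$ commutes with the transformation. Thus $\cC O$
transforms with
\begin{equation}
z^{1-\epsilon}\big[z^2\partial_z+(3-2\epsilon)z\big]z^{\epsilon-1}
=z^2\partial_z+(2-\epsilon)z=-iK_0\,,
\end{equation}
with no anomaly. Since $O$ itself transforms with $-i\cK$, we conclude that
\begin{equation}\label{eq:inter}
K_0\,\cC_*=\cC_*\,\cK\,.
\end{equation}

By eqs.~(\ref{eq:K0}) and (\ref{eq:inter}), $\cC_*U^{-1}$ commutes with
$K_0$. Conjugating it with $\Gamma(\he+1+\bb)$ gives an operator which
commutes with $\tau$. At each order in $a$ this operator is a finite sum
$\sum_m\ell^mf_m(\he)$, and so $f_m(\eta+1)=f_m(\eta)$.

These periodic functions must be constants. Hard-collinear partons carry
positive momentum along $n$ and so propagate only between the two currents.
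Therefore $[\cC\Phi](\tau)$ involves $\Phi(x\tau)$ only for $0\le x\le1$,
with at most plus-distributions at $x=1$. The $f_m$ are thus analytic in a
right half-plane, where they grow at most like a power of $\log\eta$.
Periodicity extends them to entire functions with the same bound, and
Liouville's theorem applies. We have shown that
\begin{equation}
\cC_*=f(\cL)\,U(\he)\,,\qquad\cL=\log\frac{\mu^2e^{2\gamma_E}K_0}{2E}\,.
\end{equation}
The form factors do not depend on $\mu$, which requires
\[
\frac{d\,\cC_*}{d\log\mu}
=\cC_*\Big[\cH+\Gc\log\frac{\mu}{2E}-\gamma_C\Big]\,.
\]
By eq.~(\ref{eq:K}) this is $2f'=(\Gc\cL+\gamma')f$, where
$\gamma'=\Gamma_+-\gamma_C$. Therefore
$f\propto\exp[\Gc\cL^2/4+\gamma'\cL/2]$.

\subsection{Normalization}

Large $\eta$ probes the region $x\to1$, which produces the singularity of
$J/P^2$ at $P^2=0$. Explicitly, a term $\nu^{-w}(\omega+\nu)^{-1-w'}$ in
$J/(\omega+\nu)$ contributes
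\begin{equation}
\frac{\tau^{w+w'}\,\Gamma(\eta+w')}{\Gamma(1+w')\,\Gamma(\eta+w+w')}
\simeq\Big(\frac{\tau}{\eta}\Big)^{w}\frac{\tau^{w'}}{\Gamma(1+w')}
\end{equation}
to $\cC(\ell,\eta)$, and every additional power of $P^2/Q^2$ costs a factor
$1/\eta$. Eq.~(\ref{eq:thr}) thus becomes
$\cC(\ell,\eta)\to C_V(2E\eta/\tau)\,\tilde\jmath(\ell)$. The commutator of
$\log\tau$ and $\log\he$ is of $O(1/\eta)$, so all the renormalization
factors are multiplicative in this limit. Since minimal subtraction is
unique, the relation also holds for the renormalized functions.

At the critical point eqs.~(\ref{eq:rgs}) can be integrated immediately.
Using $\log(Q^2/\mu^2)\to S_1(\eta)-\ell$ we obtain
\begin{equation}
\log\frac{\cC_*}{{\cal N}_*}\to\frac{\Gc}4(\ell+S_1)^2
-\frac{\gamma^W}2(\ell+S_1)-\frac{\Gc}2S_1^2+\gamma^\phi S_1\,.
\end{equation}
In the same limit $\cL\to\ell+S_1$. The dependence on $\ell$ gives
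$\gamma'=-\gamma^W$. The dependence on $\eta$ gives
\begin{equation}\label{eq:end}
g(x)+\Gc\log(1-x)+\gamma^\phi\to0\qquad\text{as }x\to1\,.
\end{equation}
Finally, $f(0)={\cal N}_*$ if we choose the constant in $U$ so that
\begin{equation}\label{eq:U}
\begin{split}
\log U(\eta)={}&-\frac{\Gc}2\big[S_1^2(\eta)-\psi'(\eta+1)\big]
+\gamma^\phi S_1(\eta)\\
&+\int_0^1\frac{dx\,x^\eta}{1-x}
\Big[x^{\bb}g(x)+\Gc\log(1-x)+\gamma^\phi\Big]\,.
\end{split}
\end{equation}

\subsection{The Result to All Orders}

Collecting these results and using eq.~(\ref{eq:Kw}), we arrive at
\begin{equation}\label{eq:master}
\boxed{\;\cC_*(\ell,\eta)={\cal N}_*\,U(\eta)\,
\exp\Big[\frac{\Gc}4\partial_w^2-\frac{\gamma^W}2\partial_w\Big]\,
e^{w(\ell+\gamma_E)}\frac{\Gamma(\rho+w)}{\Gamma(\rho)}\bigg|_{w=0}\;}
\end{equation}
where $U$ is fixed by the evolution kernel through eqs.~(\ref{eq:h}) and
(\ref{eq:U}). The coefficient of $a^n$ on the left-hand side is the
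four-dimensional $\cC^{(n)}$, plus the terms generated by setting
$\epsilon=-\bb$ in $\cC^{(1)},\dots,\cC^{(n-1)}$.

For a real photon we use the identity
$\int d\tau\,\tau^wF(\he)e^{-\omega\tau}=F(-w)\Gamma(1+w)\omega^{-1-w}$ and
find
\begin{equation}\label{eq:real}
J_*={\cal N}_*\exp\Big[\frac{\Gc}4\partial_w^2-\frac{\gamma^W}2\partial_w\Big]\,
e^{w(2\gamma_E-L)}\frac{\Gamma(1+w)\Gamma(1+\bb)}{\Gamma(1+\bb-w)}\,
U(-w)\bigg|_{w=0}.
\end{equation}
At one loop ${\cal N}^{(1)}=-C_F(1+3\zeta_2)$ and
$U^{(1)}=C_F(3S_1-2S_1^2+2S_1/\eta)$. Since $U^{(1)}(0)=2\zeta_2C_F$, we
recover eq.~(\ref{eq:J1}).

There is also an immediate test at three loops. At this order the photon can
couple to a closed quark loop, which gives a term proportional to
$\sum_fQ_f/Q_u$. The quark charges enter eq.~(\ref{eq:master}) only through
$C_V$. The three-loop singlet term of $J$ must therefore be independent of
$\omega$ and $\nu$, and equal to that of the quark form factor~\cite{FF3},
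\begin{equation}
C_F\frac{N_c^2-4}{N_c}\Big(4+10\zeta_2+\frac{14}3\zeta_3-\zeta_4
-\frac{80}3\zeta_5\Big)\,.
\end{equation}
This is precisely the value obtained diagrammatically, for $\nu=0$, in
eq.~(14) of ref.~\cite{Huang}.

\section{The Jet Function at Large \boldmath{$n_f$}}\label{sec:nf}

We now treat $b=\beta_0a$ as being of order one and work to first order in
$1/\beta_0$, which gives the terms $a^nn_f^{\,n-1}$ exactly. They come from
the one-loop diagrams of ref.~\cite{DGS} with a chain of quark bubbles in
the gluon line. The longitudinal part of the chain cancels by gauge
invariance. It is therefore enough to multiply the Feynman-gauge propagator
by $(-\mu^2/l^2)^u$. We quote the contributions $\delta$ relative to the
tree diagram, in terms of
\begin{equation}
w=u+\epsilon\,,\qquad
A=2aC_F\,e^{\gamma_E\epsilon}\,
\frac{\Gamma(w)\Gamma(1-w)\Gamma(2-\epsilon)}
{\Gamma(1+u)\Gamma(3-w-\epsilon)}\,.
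\end{equation}

\subsection{Wave Function Renormalization, Weak Vertex and Box Diagram}

The self-energy of the internal quark and the diagram in which the gluon
joins this quark to the collinear Wilson line share the same denominators.
Let $x$ be the Feynman parameter of the quark. Both diagrams equal
\[
2aC_Fe^{\gamma_E\epsilon}\frac{\Gamma(w)}{\Gamma(1+u)}
\Big(\frac{\mu^2}{P^2}\Big)^w\int_0^1dx\,x^{-w}(1-x)^{1-\epsilon}
\]
with an extra factor in the integrand, which is $-(1-\epsilon)$ for the
first and $-1/x$ for the second. Thus
\begin{equation}\label{eq:wk}
\delta^{\rm wfc}=-A\,(1-\epsilon)\Big(\frac{\mu^2}{P^2}\Big)^w,\qquad
\delta^{\rm wk}=A\,\frac{2-w-\epsilon}{w}\Big(\frac{\mu^2}{P^2}\Big)^w.
\end{equation}
The box diagram is proportional to $\bar v(k)\dirac{\bar n}=0$, and the
corrections to the external lines are scaleless.

\subsection{Electromagnetic Vertex}

We assign Feynman parameters $x_1$, $x_2$ and $x_3$ to the quark lines with
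momenta $l-k$ and $l+q-k$ and to the gluon. The denominators combine into
$\Omega=x_2(x_3P^2+x_1Q^2)$. The transverse $\gamma$-matrix anticommutes with
$\dirac{k}$ and $\dirac{q}$, and using $\bar v(k)\dirac{k}=0$ we find
\begin{equation}
\begin{split}
\delta^{\rm em}={}&2aC_Fe^{\gamma_E\epsilon}\frac{\Gamma(w)}{\Gamma(1+u)}
\int dx_1dx_2\,x_3^u\Big(\frac{\mu^2}{\Omega}\Big)^w\\
&\times\Big\{(1-\epsilon)^2+\epsilon w
-w(1-x_2)\frac{(1-x_1)Q^2-x_3P^2}{\Omega}\Big\}\,.
\end{split}
\end{equation}
Setting $x_3=(1-x_2)t$ gives $\Omega=x_2(1-x_2)M^2$, where
$M^2=2E(\nu+t\omega)$, and the numerator of the fraction becomes
$Q^2-(1-x_2)M^2$. The integral over $x_2$ then gives
\begin{equation}\label{eq:em}
\delta^{\rm em}=A\int_0^1dt\,t^u\Big(\frac{\mu^2}{M^2}\Big)^w
\Big[(2-w-\epsilon)\frac{Q^2}{M^2}-(1+\epsilon-\epsilon^2-\epsilon w)\Big]\,.
\end{equation}
For $u=\nu=0$ the finite parts of $\delta^{\rm wfc}$, $\delta^{\rm wk}$ and
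$\delta^{\rm em}$ are $aC_F$ times $L-1$, $L^2-2L+4-\zeta_2$ and $L-4$, in
agreement with ref.~\cite{DGS}.

\subsection{Summation of the Chain}

We follow the method of refs.~\cite{PMP}, but keep $\epsilon$ finite after
renormalization. Each bubble increases $u$ by $\epsilon$ and supplies a
factor $D(\epsilon)\,b/(\epsilon+b)$, where
\begin{equation}
D(\epsilon)=6e^{\gamma_E\epsilon}\,
\frac{\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}\,.
\end{equation}
We define a function which is regular at $\epsilon=w=0$,
\begin{equation}\label{eq:R}
R(\epsilon,w)=\frac{w^2D^{w/\epsilon-1}}{2aC_F}
\big(\delta^{\rm wfc}+\delta^{\rm wk}+\delta^{\rm em}\big)
=\sum_{m\ge0}R_m(\epsilon)\,w^m\,.
\end{equation}
Its first coefficient is $R_0(-y)=c(y)$, with
\begin{equation}
c(y)=\frac{\Gamma(4+2y)}{6\,\Gamma(1-y)\Gamma(1+y)\Gamma^2(2+y)}
=\sum_nc_ny^n=1+\frac53y-\frac13y^2+\dots\,.
\end{equation}
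The bare jet function is
\begin{equation}
1+\frac{2C_F}{\beta_0}\sum_{n\ge1}\Big(\frac b{\epsilon+b}\Big)^n
\frac{R(\epsilon,n\epsilon)}{n^2\epsilon}\,.
\end{equation}
In this sum a factor $n\epsilon$ is equivalent to the operator
$b(\epsilon+b)\partial_b$. The coefficient of $R_2$ is a geometric series
equal to $b$, and those of the other $R_m$ follow by differentiating or
integrating. For $R_1$ and $R_0$ they are
\[
\int_0^b\frac{dy}{\epsilon+y}\qquad\text{and}\qquad
\int_0^b\frac{dy}{y}\int_0^y\frac{dy'}{(\epsilon+y)(\epsilon+y')}\,.
\]
At this order in $1/\beta_0$, renormalization consists of expanding in $b$
and dropping the poles in $\epsilon$. This turns $R_1(\epsilon)/(\epsilon+y)$
into the divided difference
$R_1[\epsilon,-y]=[R_1(\epsilon)-R_1(-y)]/(\epsilon+y)$, and the term with
$R_0$ into a second divided difference. For any $\epsilon$ we therefore have
\begin{equation}\label{eq:ren}
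\begin{split}
J=1+\frac{2C_F}{\beta_0}\bigg\{&\int_0^b\frac{dy}y\int_0^ydy'\,
R_0[\epsilon,-y,-y']+\int_0^bdy\,R_1[\epsilon,-y]\\
&+\sum_{m\ge0}R_{m+2}(\epsilon)\,\big[b(\epsilon+b)\partial_b\big]^m\,b
\bigg\}\,.
\end{split}
\end{equation}

\subsection{The Result in Four Dimensions}

Setting $\epsilon=0$ and expanding in $b$, we find
$J^{(n)}=C_F\beta_0^{n-1}j_n+O(n_f^{\,n-2})$, where
\begin{equation}\label{eq:Jn}
\boxed{\;j_n=\frac2n\big[S_1(n)\,c_{n+1}-d_n\big]+2\,(n-1)!\,R_{n+1}(0)\;}
\end{equation}
Here the $d_n$ are the Taylor coefficients of $R_1(-y)$. The two generating
functions follow from eqs.~(\ref{eq:wk}), (\ref{eq:em}) and (\ref{eq:R}):
\begin{align}
\sum_nd_ny^n&=c(y)\Big[-\frac{\log D(-y)}y-\log\frac{P^2}{\mu^2}
+\int_0^1dt\,t^y\frac{Q^2}{M^2}\Big]\,,\\
R(0,w)&=\frac{e^{5w/3}}{(1-w)(2-w)}\bigg\{2(1-w)\Big(\frac{\mu^2}{P^2}\Big)^w
\nonumber\\
&\hspace{1in}+w\int_0^1dt\Big(\frac{t\mu^2}{M^2}\Big)^w
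\Big[(2-w)\frac{Q^2}{M^2}-1\Big]\bigg\}\,.
\end{align}
For a real photon the second of these is elementary:
\begin{equation}\label{eq:borel}
R(0,w)=e^{w\hat L}\,\frac{2-3w}{(1-w)(2-w)}\,,\qquad\hat L=\frac53-L\,.
\end{equation}
In this case $j_1$ reproduces eq.~(\ref{eq:J1}), and at $L=0$
\begin{equation}\label{eq:j23}
j_2=-\frac7{54}-\frac56\zeta_2-\frac23\zeta_3\,,\qquad
j_3=-\frac{16507}{1458}+\frac{\zeta_2}9+\frac{20}{27}\zeta_3+\frac32\zeta_4\,.
\end{equation}
The four-loop term is
\begin{equation}\label{eq:j4}
\boxed{\begin{aligned}
j_4={}&\frac{\hat L^5}{10}-\hat L^3-\frac92\hat L^2-\frac{21}2\hat L
-\Big(\frac16+\frac53\zeta_3-\frac32\zeta_4\Big)L\\
&-\frac{1067}{108}-\frac{\zeta_2}{12}+\frac{49}{36}\zeta_3
+\frac12\zeta_2\zeta_3-\frac{63}{20}\zeta_5\,.
\end{aligned}}
\end{equation}

\section{The Evolution Kernel beyond Three Loops}\label{sec:evol}

The poles of a single chain give only the leading power of $n_f$ in $\cH$.
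The finite part at the critical point contains more. Through
eq.~(\ref{eq:master}) it determines $U$, and hence the next power of $n_f$
in $\cH$, without any diagram with two chains having to be evaluated.

We first translate $R$ to the representation~(\ref{eq:Cdef}). Apart from a
common factor $\tau^w/\Gamma(1+w)$, the convolution theorem gives
\begin{gather}
(\nu+t\omega)^{-1-w}\to t^{\eta-1}\,,\qquad
\frac{(\nu+t\omega)^{-w}}{\nu+\omega}\to m_w(t)\,,\\
m_w(t)=w\int_0^1dr\,r^{w-1}[1-r(1-t)]^{\eta-1}
=1+w\int_t^1dx\,\frac{x^{\eta-1}-1}{1-x}+O(w^2)\,.\nonumber
\end{gather}
In the term proportional to $Q^2$ we use
$(1-t)\nu=(\nu+t\omega)-t(\nu+\omega)$. In the rest of this section
``const'' means independent of $\ell$ and $\eta$. We obtain
\begin{equation}
\begin{split}
R={}&c(-\epsilon)\,e^{w\lambda+w^2{\rm const}+\dots}
\bigg\{1+w\int_0^1dt\,t^{w-\epsilon}\,\frac{m_w(t)-t^\eta}{1-t}\\
&-\frac w{2-w-\epsilon}\Big[1-\epsilon+(1+\epsilon-\epsilon^2-\epsilon w)
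\int_0^1dt\,t^{w-\epsilon}m_w(t)\Big]\bigg\}\,,
\end{split}
\end{equation}
where $\lambda=\ell+{\rm const}$. With $\rho=\eta+1-\epsilon$, the expansion
in $w$ gives
\begin{align}
R_1&=c(-\epsilon)\,(\lambda+S)\,,\qquad S=\psi(\rho)-\psi(2-\epsilon)\,,\\
R_2&=c(-\epsilon)\Big[\tfrac12(\lambda+S)^2-\tfrac12S^2+\psi'(\rho)+Y
+{\rm const}\Big]\,,\\
Y&=\int_0^1dx\,\frac{x^{\eta-1}-1}{1-x}\int_0^xdt\,t^{-\epsilon}
\Big[\frac1{1-t}-\kappa\Big]\,,\qquad
\kappa=\frac{1+\epsilon-\epsilon^2}{2-\epsilon}\,.
\end{align}

At $\epsilon=-b$ every term with $m\ge1$ in eq.~(\ref{eq:ren}) vanishes, and
\begin{equation}
\cC_*={\rm const}+\frac{2C_F}{\beta_0}
\Big\{b\,R_2(-b)+\int_0^bdy\,R_1[-b,-y]\Big\}\,.
\end{equation}
On the other hand, to first order in $1/\beta_0$ eq.~(\ref{eq:master}) reads
\begin{equation}
\cC_*={\rm const}+\frac{\Gc}4\Big[\big(\ell+\gamma_E+\psi(\rho)\big)^2
+\psi'(\rho)\Big]-\frac{\gamma^W}2\big(\ell+\psi(\rho)\big)+\log U\,.
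\end{equation}
The terms in $\ell^2$ and $\ell\,\psi(\rho)$ both agree for
$\Gc=4aC_Fc(b)$, which is the known large-$n_f$ value. The terms free of
$\ell$ then give
\begin{equation}
\begin{split}
\log U={}&aC_F\,c(b)\big[\psi'(\rho)+2Y-S^2\big]\\
&-\frac{2C_F}{\beta_0}\int_0^bdy\,c(y)\,
\frac{\psi(\rho)-\psi(\eta+1+y)}{b-y}+{\rm const}\,.
\end{split}
\end{equation}
From eq.~(\ref{eq:Udef}) we obtain the conformal anomaly to all orders in $b$:
\begin{equation}\label{eq:Dnf}
\begin{split}
\frac{\Delta}\rho={}&2aC_F\,c(b)\Big[\frac{\psi(\rho)-\psi(1+b)}\eta
+\frac{\psi(\rho+1)-\psi(2+b)}\rho-\frac\kappa{(1+b)\rho}\Big]\\
&-\frac{2C_F}{\beta_0}\int_0^b\frac{dy\,c(y)}{\rho\,(\eta+1+y)}\,.
\end{split}
\end{equation}
The first term in the square brackets is the moment $\int_0^1dx\,x^\eta$ of
$x^{-1}\int_0^xdt\,t^b/(1-t)$, and $S_1(\rho)/\rho$ is that of
$-x^b\log(1-x)$. The other terms are moments of powers of $x$. Hence
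\begin{equation}\label{eq:g}
\boxed{\begin{aligned}
g(x)={}&2aC_F\,c(b)\bigg[\sum_{k\ge1}\frac{x^{k-1}}{k+b}-\log(1-x)-S_1(b)
-\frac{3-b^2}{(1+b)(2+b)}\bigg]\\
&+\frac{2C_F}{\beta_0}\int_0^bdy\,c(y)\,\frac{1-x^{y-b}}{b-y}
+O(1/\beta_0^2)\,.
\end{aligned}}
\end{equation}
In eq.~(\ref{eq:h}) $g$ is multiplied by $\Gc=O(1/\beta_0)$. When the full
$\Gc$ and $\bb$ are used there, the neglected terms contribute at most
$n_f^{\,n-3}$ to the $n$-loop kernel.

Writing $g=2aC_F(g_0+b\,g_1+b^2g_2+\dots)$, $l_0=\log x$ and
$l_1=\log(1-x)$, we have
\begin{align}
g_0={}&l_0-\frac{1+x}x\,l_1-\frac32\,,\nonumber\\
g_1={}&-\frac{{\rm Li}_2(x)}x-\frac{5(1+x)}{3x}\,l_1-\frac{l_0^2}4
+\frac56l_0-\zeta_2-\frac14\,,\\
g_2={}&\frac{3{\rm Li}_3(x)-5{\rm Li}_2(x)+(1+x)\,l_1}{3x}
+\frac{l_0^3}{18}-\frac5{36}l_0^2-\frac{l_0}9
+\zeta_3-\frac53\zeta_2+\frac{17}8\,.\nonumber
\end{align}
The function which first enters the evolution at four loops is therefore
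\begin{equation}\label{eq:h3}
\boxed{\begin{aligned}
h^{(3)}(x)={}&\tfrac16\beta_0^3\,l_0^3+\beta_0\beta_1\,l_0^2+\beta_2\,l_0\\
&+2C_F\beta_0^2\,l_0\big(g_2+l_0\,g_1+\tfrac12l_0^2\,g_0\big)+O(n_f)\,.
\end{aligned}}
\end{equation}
For a real photon it affects $J^{(4)}$ only through the integral
\begin{equation}
\begin{split}
\int_0^1dx\,\frac{h-1}{1-x}={}&-S_1(\bb)+2aC_F\Big[\tfrac32\zeta_2-\zeta_3
+b\big(\tfrac14\zeta_2-\tfrac{19}3\zeta_3+\tfrac{11}4\zeta_4\big)\\
&+b^2\big(-\tfrac{17}8\zeta_2+\tfrac5{18}\zeta_3+\tfrac{149}{12}\zeta_4
-\zeta_2\zeta_3-\tfrac{25}6\zeta_5\big)\Big]+\dots\,.
\end{split}
\end{equation}
Together with the three-loop results and the four-loop values of $\Gc$ and
$\gamma^W$~\cite{four}, this fixes all the logarithmic terms of $J^{(4)}$
proportional to $n_f^2$ as well as to $n_f^3$.

Eq.~(\ref{eq:g}) passes three checks. First, $g_0$ gives the two-loop kernel
in eq.~(25) of ref.~\cite{BJM}. Secondly, eq.~(\ref{eq:Dnf}) implies that
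the coefficient of $C_F\beta_0$ in $\Delta^{(2)}$ is
\begin{equation}
\frac53\Big[4S_1+\frac{2S_1}\eta+\frac1{\eta+1}\Big]-4S_2
+\frac{2(S_1-S_2)}\eta-\frac1{(\eta+1)^2}-\frac12\,.
\end{equation}
The anomaly obtained from the conformal Ward identity, eq.~(\ref{eq:D2})
below, gives the same function. Thirdly, eq.~(\ref{eq:end}) applied to $g_2$
requires $\gamma^{\phi(3)}$ to contain the term
$C_Fn_f^2(-\frac{17}9+\frac{80}{27}\zeta_2-\frac{16}9\zeta_3)$, as it
does~\cite{MVV}.

\section{Virtual Photons at Two-Loop Order}\label{sec:two}

We now use eq.~(\ref{eq:master}) in the other direction. The two-loop jet
function has the colour structures $C_F^2$, $C_FC_A$ and $C_F\beta_0$. The
coefficient of the last is $j_2$, which eq.~(\ref{eq:Jn}) gives for any
$\nu$. For the other two we may set $\beta_0=0$. The critical value of
$\epsilon$ is then of $O(a^2)$, so that $\cC=\cC_*$ through two loops.

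We need the two-loop anomaly. It follows from the result for two light
quarks~\cite{BMMS} by discarding the terms which displace the heavy
field~\cite{BJM,JSWW}. With $\bar t=1-t$, and with the functions
$\varphi^{(2)}$ and $\varkappa$ of eqs.~(3.14), (3.18) and (3.19) of
ref.~\cite{MMS}, it is
\begin{equation}\label{eq:D2}
\begin{split}
\Delta^{(2)}={}&\Gc^{(2)}\Big[S_1+\frac{S_1}{2\eta}+\frac1{4(\eta+1)}\Big]
-\gamma^{\phi(2)}
+\int_0^1dt\,\frac{2-t}4\,\varphi^{(2)}(t)\,\bar t^{\,\eta-1}\\
&+\int_0^1dt\,\Big[\varkappa(t)+\Gc^{(2)}\frac{\bar t}{2t}\Big]
\frac{1-\bar t^{\,\eta}}{\eta\,t}\,.
\end{split}
\end{equation}
The integrals are standard moments of logarithms and dilogarithms. We
express them through the convergent sums
\begin{equation}
Z_{m_1\dots m_r}(\eta)=\sum_{0<k_1<\dots<k_r}\ \prod_{i=1}^r
\frac1{(\eta+k_i)^{m_i}}\,.
\end{equation}
At order $a^2$ the right-hand side of the recurrence~(\ref{eq:Udef}) is
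$\Delta^{(2)}/(\eta+1)-\frac12[\Delta^{(1)}/(\eta+1)]^2$. Its solution with
the large-$\eta$ behaviour of eq.~(\ref{eq:U}) is
\begin{align}
\log U={}&\frac{\Gc}2\Big(\frac{S_1}\eta-S_1^2\Big)+\gamma^\phi S_1
+a^2\big(C_F^2\,u_F+C_FC_A\,u_A\big)\,,\label{eq:U2}\\
u_F={}&\frac{3(\zeta_2-Z_2-S_1^2)}{\eta^2}
+\frac{6\zeta_2-12\zeta_3+S_1+(8S_1-6)Z_2+2Z_3+4Z_{12}}\eta\nonumber\\
&+\big(6\zeta_2-\tfrac{25}2+6S_1-6S_1^2\big)Z_2-(4S_1+3)Z_3\nonumber\\
&+(4S_1-6)Z_{12}-4Z_4+12Z_{112}\,,\nonumber\\
u_A={}&\frac{6\zeta_3-S_1-2S_1Z_2-2Z_3-4Z_{12}}\eta
+\big(\tfrac73-2\zeta_2\big)Z_2\nonumber\\
&-4\big(S_1Z_{12}+Z_{22}+Z_{13}+3Z_{112}\big)\,.\nonumber
\end{align}
This can be verified by substitution, using
\[
Z_{m_1m_2\dots}(\eta)-Z_{m_1m_2\dots}(\eta+1)
=\frac{Z_{m_2\dots}(\eta+1)}{(\eta+1)^{m_1}}\,.
\]
The other ingredients are known~\cite{BNP}. For $\beta_0=0$ they are
\begin{align}
\Gc^{(2)}&=C_FC_A\big(\tfrac{16}3-8\zeta_2\big)\,,\qquad
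\gamma^W=a^2C_FC_A\big(28\zeta_3-\tfrac{64}9\big)\,,\nonumber\\
\gamma^{\phi(2)}&=C_F^2\big(\tfrac32-12\zeta_2+24\zeta_3\big)
+C_FC_A(1-12\zeta_3)\,,\\
{\cal N}^{(2)}&=C_F^2\big(\tfrac32+\tfrac{23}2\zeta_2-36\zeta_3
+\tfrac{121}4\zeta_4\big)
+C_FC_A\big(\tfrac{95}{27}-\tfrac{20}3\zeta_2+18\zeta_3+\tfrac72\zeta_4\big)\,.
\nonumber
\end{align}
Performing the derivatives in eq.~(\ref{eq:master}) and writing
$\ell_\eta=\ell+S_1(\eta)$, we obtain
\begin{equation}\label{eq:C2}
\boxed{\begin{aligned}
\log\cC\,\Big|_{\beta_0=0}={}&\log({\cal N}U)
+\frac{\Gc}4\big(\ell_\eta^2+Z_2\big)-\frac{\gamma^W}2\ell_\eta\\
&+a^2C_F^2\big(2\ell_\eta^2Z_2-4\ell_\eta Z_3+Z_2^2+3Z_4\big)+O(a^3)\,.
\end{aligned}}
\end{equation}
Eqs.~(\ref{eq:Jn}) and (\ref{eq:C2}) together give the complete two-loop jet
function for any $\nu$.

The limit of a real photon provides a stringent test. The poles of $u_F$
and $u_A$ at $\eta=0$ cancel, leaving
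$u_F(0)=-\frac{23}2\zeta_2+3\zeta_3+\frac{31}2\zeta_4$ and
$u_A(0)=\frac43\zeta_2-15\zeta_4$. At $L=0$ the two-loop term of
eq.~(\ref{eq:real}) is $[{\cal N}U(0)]^{(2)}+C_FU^{(1)\prime\prime}(0)$, where
$U^{(1)\prime\prime}(0)=-6C_F(\zeta_3+\zeta_4)$. Adding $j_2$ from
eq.~(\ref{eq:j23}), we find
\begin{equation}
\begin{split}
J^{(2)}\big|_{L=0}={}&C_F^2\big(\tfrac32-2\zeta_2-39\zeta_3
+\tfrac{119}4\zeta_4\big)
+C_FC_A\big(\tfrac{95}{27}-\tfrac83\zeta_2+18\zeta_3-\tfrac{43}2\zeta_4\big)\\
&-C_F\beta_0\big(\tfrac7{54}+\tfrac56\zeta_2+\tfrac23\zeta_3\big)\,.
\end{split}
\end{equation}
For $N_c=3$ and $n_f=4$ this equals $-29.2817-10.0036-25.5753=-64.8606$. It
agrees in every digit with the diagrammatic result~\cite{LiuN}, as quoted in
eq.~(15) of ref.~\cite{Huang}, which was not used as an input.

\section{Phenomenological Implications}\label{sec:phen}

Refs.~\cite{LTW,Huang} found that the three-loop jet function changes the
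form factors by about 4\%, so the size of the following terms is of some
interest. We estimate them by inserting the physical value $\beta_0=25/3$
into our large-$n_f$ result. Unlike the preceding sections, this is only a
model for QCD with four flavours. For a real photon at $L=0$, and with the
value $\alpha_s(1.5\,{\rm GeV})=0.35$ used in ref.~\cite{Huang}, the terms
$a^nJ^{(n)}$ are as follows.
\begin{center}
\begin{tabular}{|l|cccc|}
\hline
$n$&1&2&3&4\\ \hline
Eqs.~(\ref{eq:Jn})--(\ref{eq:j4})&$-9.8\%$&$-2.0\%$&$-1.7\%$&$-2.0\%$\\
Full QCD~\cite{Huang}&$-9.8\%$&$-5.0\%$&$-3.4\%$&unknown\\ \hline
\end{tabular}
\end{center}
The model has the correct sign, accounts for 40--50\% of the two- and
three-loop terms, and has begun to diverge by the fourth order.

The origin of the divergence is visible in eq.~(\ref{eq:borel}), whose only
singularities are poles at $w=1$ and $w=2$. The first gives
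\begin{equation}
j_n\to-2\,(n-1)!\;e^{5/3}\,\frac{\mu^2}{2E\omega}\qquad(n\to\infty)\,.
\end{equation}
The corresponding ambiguity of the Borel sum is of order
$(2C_F/\beta_0)\,e^{5/3}\Lambda_{\rm QCD}^2/(2E\omega)$. Since
$\omega\sim\Lambda_{\rm QCD}$, it is suppressed by only one power of $E$. If
$\phi$ vanishes linearly at the origin, the convolution of this term also
diverges logarithmically at small $\omega$. This suggests that the
three-loop prediction is already close to the accuracy attainable at leading
power, and that higher orders should be combined with a consistent treatment
of the $1/E$ corrections.

\section{Conclusions}\label{sec:concs}

We have shown that conformal symmetry and threshold factorization determine
the radiative jet function at the critical point to all orders, for any
hard-collinear photon virtuality. The result, eq.~(\ref{eq:master}), relates
the $n$-loop jet function to the $(n+1)$-loop evolution kernel of the
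$B$-meson distribution amplitude. Combining it with a bubble-chain
calculation, we have extended the three-loop results of
refs.~\cite{LTW,Huang,JSWW} to every loop order, for the leading power of
$n_f$ in the jet function and for the two leading powers in the non-local
part of the kernel. We have also obtained the full two-loop jet function for
a virtual photon.

The four-loop results are not complete. The terms of $h^{(3)}$ linear in and
independent of $n_f$ remain unknown, as do the subleading powers of $n_f$ in
the constant term of $J^{(4)}$. Eq.~(\ref{eq:master}) shows that the former
do not require a four-loop calculation. They would follow from the
three-loop jet function for a virtual photon, together with the
$\epsilon$-dependence of its lower orders.

\begin{thebibliography}{99}
\small
\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.T.~Sachrajda,
hep-ph/9905312.
\bibitem{GN} A.G.~Grozin and M.~Neubert, hep-ph/9607366.
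\bibitem{DGS} S.~Descotes-Genon and C.T.~Sachrajda, Nucl.\ Phys.\ B650 (2003)
356, hep-ph/0209216.
\bibitem{LPW} E.~Lunghi, D.~Pirjol and D.~Wyler, hep-ph/0210091.
\bibitem{BHLN} S.W.~Bosch, R.J.~Hill, B.O.~Lange and M.~Neubert,
hep-ph/0301123.
\bibitem{4l} M.~Beneke, P.~B\"oer, P.~Rigatos and K.K.~Vos, arXiv:2102.10060;
C.~Wang, Y.-M.~Wang and Y.-B.~Wei, arXiv:2111.11811.
\bibitem{Wang} Y.-M.~Wang, arXiv:1606.03080.
\bibitem{LiuN} Z.L.~Liu and M.~Neubert, arXiv:2003.03393.
\bibitem{LTW} Z.L.~Liu, G.~Tang and Z.-Y.~Wang, arXiv:2611.18206.
\bibitem{Huang} Y.-K.~Huang, Y.~Ji, B.-X.~Shi, X.~Wang, Y.-M.~Wang and
Y.-X.~Wei, arXiv:2611.18202.
\bibitem{Fael} M.~Fael, T.~Huber, F.~Lange, J.~M\"uller, K.~Sch\"onwald and
M.~Steinhauser, arXiv:2406.08182.
\bibitem{LN} B.O.~Lange and M.~Neubert, hep-ph/0303082.
\bibitem{BJM} V.M.~Braun, Y.~Ji and A.N.~Manashov, arXiv:1905.04498.
\bibitem{JSWW} Y.~Ji, B.-X.~Shi, X.~Wang and Y.-M.~Wang, arXiv:2611.18204.
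\bibitem{Bell} G.~Bell, T.~Feldmann, Y.-M.~Wang and M.W.Y.~Yip,
arXiv:1308.6114.
\bibitem{BM} V.M.~Braun and A.N.~Manashov, arXiv:1402.5822.
\bibitem{Muller} D.~M\"uller, Phys.\ Rev.\ D58 (1998) 054005; A.V.~Belitsky
and D.~M\"uller, hep-ph/9709379.
\bibitem{DVCS} V.M.~Braun, A.N.~Manashov, S.~Moch and J.~Schoenleber,
arXiv:2007.06348; V.M.~Braun, H.-Y.~Jiang, A.N.~Manashov and
A.~von~Manteuffel, arXiv:2411.14985.
\bibitem{chains} P.~Gosdzinsky and N.~Kivel, Nucl.\ Phys.\ B521 (1998) 274;
S.V.~Mikhailov, Phys.\ Lett.\ B416 (1998) 421; A.V.~Belitsky and
A.~Sch\"afer, hep-ph/9801252.
\bibitem{dconf} V.M.~Braun, A.N.~Manashov, S.~Moch and M.~Strohmaier,
arXiv:1810.04993.
\bibitem{BNP} T.~Becher, M.~Neubert and B.D.~Pecjak, hep-ph/0607228.
\bibitem{Sch} J.~Schoenleber, arXiv:2411.11686.
\bibitem{FF3} P.A.~Baikov, K.G.~Chetyrkin, A.V.~Smirnov, V.A.~Smirnov and
M.~Steinhauser, arXiv:0902.3519; T.~Gehrmann, E.W.N.~Glover, T.~Huber,
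N.~Ikizlerli and C.~Studerus, arXiv:1004.3653.
\bibitem{PMP} A.~Palanques-Mestre and P.~Pascual, Commun.\ Math.\ Phys.\ 95
(1984) 277; M.~Beneke and V.M.~Braun, Nucl.\ Phys.\ B454 (1995) 253.
\bibitem{four} J.M.~Henn, G.P.~Korchemsky and B.~Mistlberger,
arXiv:1911.10174; G.~Das, S.~Moch and A.~Vogt, arXiv:1912.12920.
\bibitem{MVV} S.~Moch, J.A.M.~Vermaseren and A.~Vogt, hep-ph/0403192.
\bibitem{BMMS} V.M.~Braun, A.N.~Manashov, S.~Moch and M.~Strohmaier,
arXiv:1601.05937.
\bibitem{MMS} A.N.~Manashov, S.~Moch and L.A.~Shumilov, arXiv:2407.12696.
\end{thebibliography}

\end{document}
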